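\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Fheight}{\operatorname{h}_{\mathcal F}}
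\newcommand{\eps}{\varepsilon}

\title{Quadratic and subquadratic bounds for adelic Galois representations of elliptic curves over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication, and let $h$ be the height of its $j$-invariant. We prove that the image of the adelic representation $\rho_E$ has index $O(h^2)$, with an effective absolute constant, and that the index is $O(h^2/(\log h)^2)$ unless $j(E)$ is the cube of an integer. This improves the bound $h^{3+o(1)}$ of Furio and the bound $h^{2+o(1)}$ of Bisatt, Furio and Lombardo. Under the generalised Riemann hypothesis we obtain $h^{3/2+o(1)}$ for every $E$. An exponent smaller than $2$ already follows from any zero-free half-plane $\Re s>\theta$, with $\theta<2/3$, for quadratic Dirichlet $L$-functions.
\end{abstract}

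\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication (CM) over $\overline\Q$. Its torsion points give rise to a representation
\[
\rho_E=\prod_p\rho_{E,p^\infty}:\Gal(\overline\Q/\Q)\longrightarrow\GL_2(\widehat\Z),
\]
and Serre \cite{serre72} showed that the index
\[
\Ind(E):=[\GL_2(\widehat\Z):\operatorname{Im}\rho_E]
\]
is finite. His uniformity question over $\Q$ is equivalent to the following one, which is open.

\begin{question}\label{q:unif}
Is $\Ind(E)$ bounded by an absolute constant?
\end{question}

We study bounds in terms of
\[
h:=\max\{2,\operatorname{h}(j(E))\},
\]
where $\operatorname{h}$ is the logarithmic Weil height. If $\Fheight(E)$ denotes the stable Faltings height, then $h\asymp\max\{1,\Fheight(E)\}$ by \cite[Theorem 2.3]{furio}, so all our results can be read in terms of either height.

Starting from the work of Masser and W\"ustholz \cite{mw}, Zywina \cite{zywina} bounded $\Ind(E)$ by a power of $h$, and Lombardo \cite{lombardo} gave an explicit bound of this kind. Furio then reduced the exponent drastically \cite[Theorem 1.5]{furio}.

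\begin{theorem}[Furio]
We have $\Ind(E)<10^{21}(\Fheight(E)+40)^{4.42}$, and $\Ind(E)<h^{3+o(1)}$ as $h\to\infty$.
\end{theorem}

A finer classification of the $p$-adic images led to the following bound \cite[Theorem 1.2]{bfl}, which its authors also make fully explicit.

\begin{theorem}[Bisatt--Furio--Lombardo]\label{thm:bfl}
For every $\eps>0$ we have $\Ind(E)\ll_\eps h^{2+\eps}$.
\end{theorem}

The shape of Theorem \ref{thm:bfl} is explained as follows. Let $\Lambda$ be the level at which $\rho_E$ takes values in the normaliser of a non-split Cartan subgroup, and let $\omega$ be the number of prime factors of $\Lambda$ (see Section \ref{sec:prelim}). The product of the $p$-adic indices is about $\Lambda^2$, and the method of periods \cite{gr,lefourn,furio} bounds $\Lambda$ linearly in $h$. This accounts for the exponent $2$. A factor exponential in $\omega$ is lost twice, once in the bound for $\Lambda$ and once in the entanglement between different primes. This accounts for the $\eps$.

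Our main result removes both losses, and goes below $h^2$ outside one explicit family.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve without CM. The following hold, with effective absolute constants.
\begin{enumerate}
\item We have $\Ind(E)\ll h^2$.
\item Suppose that $j(E)\notin\Z$, and let $b\le h$ be the larger of $2$ and the logarithm of the denominator of $j(E)$. Then $\Ind(E)\ll (b/\log b)^2$.
\item There is an absolute $\delta>0$ such that $\Ind(E)\ll h^{2-\delta}$ whenever $j(E)$ is an integer which is not a cube.
\end{enumerate}
In particular, $\Ind(E)\ll(h/\log h)^2$ unless $j(E)$ is the cube of an integer.
\end{theorem}

The method behind part 3 saves a power of $h$ for all curves, provided that $L$-functions have a large enough zero-free region.

\begin{theorem}\label{thm:cond}
Let $E/\Q$ be an elliptic curve without CM and let $\eps>0$.
\begin{enumerate}
\item Let $\frac12\le\theta<\frac23$, and assume that no quadratic Dirichlet $L$-function vanishes in $\Re s>\theta$. Then
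\[
\Ind(E)\ll_{\theta,\eps}h^{\frac{18-12\theta}{13-12\theta}+\eps}.
\]
The fraction is smaller than $2$, and equals $12/7$ for $\theta=1/2$.
\item Assume the generalised Riemann hypothesis (GRH) for Dedekind zeta functions. Then
\[
\Ind(E)\ll_\eps h^{3/2+\eps}.
\]
\end{enumerate}
\end{theorem}

The proofs have three main steps.
\begin{itemize}
\item We show that large entanglement forces the cyclic subgroups of $E$ to split into many Galois orbits (Section \ref{sec:ent}). Each of these orbits must then receive its share of the height of $j(E)$ (Section \ref{sec:nonint}). Hence the height grows with the entanglement, fast enough to compensate for it. This is a form of Runge's method, used on modular curves by Bilu and Parent \cite{bp} and on subgroups of non-split Cartan normalisers by Le Fourn and Lemos \cite{lfl}.
\item When $j(E)\in\Z$, we bound $h$ by a power of any single non-surjective prime $p>37$, and deduce that $\omega$ is bounded (Section \ref{sec:int}). The bound of Bajolet and Sha \cite{bs} is exponential in $p$, which is not enough here. We start from the linear system that Bajolet, Bilu and Matschke \cite{bbm} use for numerical purposes, and reduce it to a linear form in three logarithms.
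\item We give a lower bound for $h$ that does not come from periods (Section \ref{sec:heegner}). The modularity of Heegner divisors \cite{gkz,borcherds,hmp} yields a relation among them with \emph{positive} coefficients, and hence a modular function which vanishes only at CM points. Its value at $E$ is a non-zero rational number, and Frobenius and inertia make this number highly divisible. The idea of comparing such divisibility with archimedean size appears, at level one, in the work of Elkies \cite{elkies} and Charles \cite{charles}.
\end{itemize}
These steps are combined in Section \ref{sec:final}.

\paragraph{Unsolved cases}
We do not answer Question \ref{q:unif}, and we do not obtain an unconditional exponent below $2$ for every $E$. Our argument would need primes smaller than $\Lambda^{2-\eps}$ that split in quadratic fields whose discriminants may have logarithm about $\Lambda^{2/3}$. The zero-free half-plane $\Re s>7/8$ of \cite{openai} does not provide them. We have not computed the constants in Theorem \ref{thm:main}, so the explicit bounds of \cite{furio,bfl} remain the ones to use for curves of small height.

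\paragraph{Cited preprints}
We rely on \cite{furio,bfl}, mainly through Proposition \ref{prop:known}. The preprint \cite{openai} is needed only for Proposition \ref{prop:noncube}, and hence for part 3 and the last assertion of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E/\Q$ has no CM and $j=j(E)$. Implied constants are effective, and absolute unless a subscript says otherwise. We write $\mathbf e(x)=e^{2\pi ix}$, and we fix an embedding of $\overline\Q$ in $\overline\Q_v$ for every place $v$ of $\Q$. We let $\tau$ be the point of the standard fundamental domain with $E(\C)\cong\C/(\Z\tau+\Z)$, and put $y=\Im\tau$.

\subsection{Galois images}

Let $p$ be an odd prime and $\nu$ a non-square modulo $p$. Inside $M_2(\Z_p)$ define
\[
\cR=\left\{\begin{pmatrix}a&\nu c\\c&a\end{pmatrix}\right\},\qquad
\cW=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\cR .
\]
We use the same letters for their reductions modulo $p^n$. The decomposition $M_2(\Z_p)=\cR\oplus\cW$ is orthogonal for the quadratic form $\det$, and the elements of $\cW$ have trace $0$. An element of $\cR\cup\cW$ which is non-zero modulo $p$ is invertible. The non-split Cartan group is $C_{ns}=\cR^\times$, and its normaliser $C_{ns}^+$ consists of the invertible elements of $\cR\cup\cW$.

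Let $n_p\ge0$ be the largest $n$ such that $\operatorname{Im}\rho_{E,p^n}\subseteq C_{ns}^+(p^n)$ in a suitable basis, and fix such bases. Put
\[
\Lambda=\prod_{p^{n_p}>37}p^{n_p},\qquad \omega=\#\{p:p\mid\Lambda\},\qquad \cC=\{p>37:p\mid\Lambda\}.
\]
Thus $41^\omega\le\Lambda$, and $c^\omega\ll_{c,\eps}\Lambda^\eps$ for every $c>0$. For $p\mid\Lambda$ let $\chi_p$ be the quadratic character given by $C_{ns}^+/C_{ns}$. Complex conjugation has eigenvalues $1$ and $-1$, so every $\chi_p$ is odd.

Let $G=\operatorname{Im}\rho_E$, let $S$ be its closed commutator subgroup, and let $G_p,S_p$ be their $p$-adic projections. By the Kronecker--Weber theorem, $\Ind(E)=[\SL_2(\widehat\Z):S]$.

Let $\ell\ge5$ be a prime with $v_\ell(j)\ge0$. Inertia at $\ell$ acts on the prime-to-$\ell$ torsion through a cyclic group of automorphisms of the potential reduction $\widetilde E/\overline\F_\ell$, of order $e_\ell\in\{1,2,3,4,6\}$ (see \cite[\S5.6]{serre72}). A quadratic twist changes none of $j$, $S$, $\Lambda$, $\chi_p$, so we assume from now on that $e_\ell\neq2$ for all such $\ell$.

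\begin{proposition}\label{prop:known}
The following hold.
\begin{enumerate}
\item If $p>37$ and $p\notin\cC$, then $G_p=\GL_2(\Z_p)$. If $p\in\cC$, then $G_p$ is the full preimage of $C_{ns}^+(p^{n_p})$, and $[\SL_2(\Z_p):S_p]\le p^{2n_p}$.
\item If $p\in\cC$, then $E$ has potentially good supersingular reduction at $p$, it has no canonical subgroup, and $e_p\mid p+1$.
\item If $v_\ell(j)<0$, then $\Lambda\mid v_\ell(j)$ and $\ell^2\equiv1\pmod\Lambda$.
\item We have $\Lambda\ll2^\omega h$ and $\log\Lambda\ll h$.
\item Either $\Ind(E)\ll\Lambda^2$, or $[\SL_2(\Z_p):S_p]\ll p^{2v_p(\Lambda)}$ for all $p\le37$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 combines the results recalled in \cite[Section 1.1]{furio} with \cite[Theorem 1.1]{bfl} and \cite[Lemma 6.12]{furio}. Part 2 is \cite[Corollary 2.10 and Proposition 2.11]{bfl}. Part 3 is \cite[Corollary 4.2 and Proposition 5.14]{furio}. By \cite[Theorem 5.1]{furio} we have $\Lambda\ll2^\omega(h+\log\Lambda)$, which gives part 4 because $2^\omega\le\Lambda^{1/5}$.

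For part 5, note that the $\Lambda$ of \cite{furio} differs from ours by a bounded factor. The first alternative holds for the finite list of \cite[Proposition 7.12]{furio}, and by \cite[Lemma 7.20]{furio} it holds in case (B) of \cite[Proposition 7.15]{furio}. In case (A), the image modulo an odd prime $p$ is the whole group, the exceptional group for $p=5$, or a subgroup of $C_{ns}^+(p)$ which is all of it if $p=3$ (see \cite[Theorem 7.14]{furio}). The second alternative then follows from \cite[Propositions 6.7, 6.10, 6.11 and Lemma 6.12]{furio}.
\end{proof}

\subsection{Local heights}\label{sec:neron}

Let $\lambda_v$ be the N\'eron function on $E(\overline\Q_v)\setminus\{0\}$, normalised as in \cite[Chapter VI]{silverman}, and let $B_2(a)=a^2-a+\frac16$. We recall some standard facts.

The sum of $\lambda_v(T)$ over all places $v$ of $\Q$ and all $T$ in a Galois orbit of non-zero torsion points is $0$. If $v_\ell(j)\ge0$, then $\lambda_\ell\ge0$ and
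\begin{equation}\label{eq:good}
\sum_{T\in E[N]\setminus\{0\}}\lambda_\ell(T)=v_\ell(N)\log\ell .
\end{equation}
Let $\Sigma$ consist of $\infty$ and the primes $\ell$ with $v_\ell(j)<0$. For $v\in\Sigma$ we have $E(\overline\Q_v)\cong\overline\Q_v^\times/q_v^\Z$, where $q_\infty=\mathbf e(\tau)$. Put $w_v=-\log|q_v|_v$, so that $w_\infty=2\pi y$ and $w_\ell=-v_\ell(j)\log\ell$. If $T$ is the class of $u$, with $|u|_v=|q_v|_v^a$ and $0\le a<1$, then
\begin{equation}\label{eq:tate}
\lambda_v(T)=\tfrac12B_2(a)w_v-\log|1-u|_v-\sum_{n\ge1}\log\left|(1-q_v^nu)(1-q_v^nu^{-1})\right|_v .
\end{equation}
We write $a=a_v(T)$. For $0\le a<1$ we have
\begin{equation}\label{eq:B2}
\tfrac12B_2(a)=\sum_{k\ne0}\frac{\mathbf e(ka)}{4\pi^2k^2}.
\end{equation}

\subsection{Sums over primes}

Fix a smooth non-zero function $\Psi\ge0$ supported in $[\frac12,1]$. Let $\eta$ be a non-trivial primitive Hecke character of finite order of $\Q$ or $\Q(\sqrt{-3})$, whose conductor has norm $Q$. If $L(s,\eta)$ has no zero in $\Re s>\theta$, where $\theta\ge\frac12$, the explicit formula \cite[Section 5.5]{ik} gives
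\begin{equation}\label{eq:primes}
\sum_{\mathfrak p}\eta(\mathfrak p)\Psi(\mathrm N\mathfrak p/X)\log\mathrm N\mathfrak p\ll X^\theta\log 2Q\qquad(X\ge1).
\end{equation}
For the trivial character the sum is $\gg X$ when $X$ is large. We will use the following result \cite[Theorem 1.1]{openai}.

\begin{theorem}[OpenAI]\label{thm:qrh}
The $L$-function of a Hecke character of finite order of $\Q(\sqrt{-3})$ has no zero in $\Re s>7/8$.
\end{theorem}

\section{Group theory and entanglement}\label{sec:ent}

In this section we reduce the entanglement to two integers $R_2$ and $R_3$, and we relate them to Galois orbits of cyclic subgroups.

For $p\in\cC$ let $C^1(p)=C_{ns}(p)\cap\SL_2(\F_p)$. This cyclic group of order $p+1$ is the commutator subgroup of $C_{ns}^+(p)$, so it is the reduction of $S_p$. Put
\[
d_p=\frac{e_p}{\gcd(e_p,2)}\in\{1,2,3\},\qquad A_p=C^1(p)/C^1(p)^{d_p}.
\]
For $d\in\{2,3\}$ let $\cC_d=\{p\in\cC:d_p=d\}$. By Proposition \ref{prop:known}(2), we have $4\mid p+1$ for $p\in\cC_2$ and $3\mid p+1$ for $p\in\cC_3$. Let $V_d$ be the image of $S$ in $\prod_{p\in\cC_d}A_p\cong\F_d^{\cC_d}$, and let $R_d$ be its index.

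\begin{proposition}\label{prop:index}
We have $\Ind(E)\ll R_2R_3\Lambda^2\le3^\omega\Lambda^2$.
\end{proposition}

\begin{proof}
We may assume the second alternative of Proposition \ref{prop:known}(5). Let $\mathcal P=\cC\cup\{p\le37\}$. By \cite[Lemma 7.8]{furio}, $\Ind(E)$ is the index of the projection $S_{\mathcal P}$ of $S$ in $\prod_{p\in\mathcal P}\SL_2(\Z_p)$. By Proposition \ref{prop:known}(1), it is enough to show that $S_{\mathcal P}$ has index $\ll R_2R_3$ in $\prod_{p\in\mathcal P}S_p$. For $p\in\cC$, let $N_p\trianglelefteq S_p$ consist of the elements of $S_{\mathcal P}$ whose components away from $p$ are trivial.

\smallskip\noindent\textbf{1.} \emph{The reduction of $N_p$ contains $C^1(p)^{d_p}$.}
The inertia group of $\Q_p(p^{1/d_p})$ acts on the prime-to-$p$ torsion through $\pm1$, so a quadratic twist of $E$ has good reduction over this field. The twist is supersingular and has no canonical subgroup. By \cite[Lemma 4.4]{furio}, some element of inertia acts on its $p$-torsion by a matrix $g$ of order $(p^2-1)/d_p$. This order exceeds $2(p-1)$, so $g$ lies in $C_{ns}(p)$ and generates $C_{ns}(p)^{d_p}$. Hence $G$ has an element which is $\pm1$ away from $p$ and is $\pm g$ modulo $p$. Its commutator with complex conjugation lies in $N_p$ and reduces to $g^{1-p}$, a generator of $C^1(p)^{d_p}$.

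\smallskip\noindent\textbf{2.} \emph{The group $N_p$ contains the kernel of $S_p\to A_p$.}
By step 1, it suffices to treat an element $x\in S_p$ with $x\equiv1\pmod p$. Lift it to $s\in S_{\mathcal P}$, and replace $s$ by its pro-$p$ part. For $q\le37$ the component $s_q$ is trivial, since $p\nmid q(q^2-1)$. For $q\in\cC\setminus\{p\}$ the order of $S_q/N_q$ divides $d_qq^\infty$ by step 1, so $s_q\in N_q$. Dividing $s$ by these components gives $x\in N_p$.

\smallskip\noindent\textbf{3.} Let $S_0$ be the projection of $S$ to $\prod_{q\le37}S_q$. By step 2 and Goursat's lemma, the index we want equals
\[
\Big[\prod_{q\le37}S_q:S_0\Big]\cdot R_2R_3\cdot|U|,
\]
where $U$ is a common quotient of $S_0$ and $V_2\times V_3$. The elements of $S_0$ which are trivial modulo every $q\le37$ form a subgroup of bounded index. This subgroup is the product of its pro-$q$ Sylow subgroups, so the first factor is bounded. Closed subgroups of the fixed group $\prod_{q\le37}\SL_2(\Z_q)$ need a bounded number of topological generators. As $U$ is abelian and killed by $6$, it is bounded too.
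\end{proof}

Let $N=\prod_{p\in\cC}p$, and let $\PP(E[N])=\prod_{p\in\cC}\PP(E[p])$ be the set of cyclic subgroups of order $N$. The \emph{density} of a subset $O$ is $\delta(O)=|O|/|\PP(E[N])|$.

\begin{lemma}\label{lemma:orbits}
Let $d\in\{2,3\}$ and suppose that $R_d\ge64$. Then $\PP(E[N])$ has a partition into Galois-stable subsets with densities in $[4^{-\omega},\frac23]$, at least two of which have density at most $32/R_d$.
\end{lemma}

\begin{proof}
The cyclic group $C_{ns}(p)/\F_p^\times$ acts simply transitively on $\PP(E[p])$. We can therefore identify $\PP(E[p])$ with $\Z/(p+1)\Z$ in such a way that $\sigma\in G$ acts by $x\mapsto\chi_p(\sigma)x+t_p(\sigma)$. The group $C^1(p)$ acts through the group of all even translations.

\smallskip\noindent\emph{The case $d=3$.}
Consider the quotient $\F_3^{\cC_3}$ of $\PP(E[N])$. On it, $S$ acts through a group of translations of index $R_3$. So the set of $S$-orbits is an affine space over $\F_3$ with $R_3=3^k$ points, on which $G$ acts through an abelian group of affine maps. Complex conjugation has linear part $-1$, so it has a unique fixed point, which is then fixed by $G$. With this point as origin, $G$ acts linearly through a group of exponent $2$, hence diagonally in some basis $(\mathbf f_i)$. Every orbit has at most $2^k$ elements, and $\{0\}$ and $\{\pm\mathbf f_1\}$ are orbits. The preimages of the orbits form the required partition.

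\smallskip\noindent\emph{The case $d=2$.}
For $p\in\cC_2$ we consider the action on the quotient $\Z/4\Z$ of $\PP(E[p])$. This identifies $A_p$ with the group of translations $2\Z/4\Z$. Let $u_p,\psi_p:G\to\F_2$ be the characters $\chi_p$ and $\left(\frac{\det}{p}\right)$, written additively. The character $t_p\bmod2$ agrees with $\psi_p$ on $C_{ns}(p)$, so it equals $\psi_p$ or $\psi_p+u_p$. In both cases the commutator of $\sigma$ and $\sigma'$ acts as translation by twice
\[
(u_p\wedge\psi_p)(\sigma,\sigma'):=u_p(\sigma)\psi_p(\sigma')+u_p(\sigma')\psi_p(\sigma).
\]
Hence the annihilator of $V_2$ consists of the subsets $J\subseteq\cC_2$ with $\sum_{p\in J}u_p\wedge\psi_p=0$. Let $\cT$ be the union of these subsets, let $t=|\cT|$, and let $\overline G$ be the group through which $G$ acts on $(\Z/4\Z)^{\cT}$. Its commutator subgroup has order $2^t/R_2$.

Let $J$ be one of these subsets, $p\in J$, and $\ell\notin J$ a prime. Evaluate the relation at an element $\sigma$ of inertia at $\ell$ and at an element $\sigma'$ on which $\psi_p$ is the only non-zero $\psi_{p'}$. This gives $u_p(\sigma)=0$. So $\chi_p$ is unramified outside $\cT$ for every $p\in\cT$.

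The abelianisation $\overline G^{\mathrm{ab}}$ is killed by $4$. It is generated by the images of the inertia groups, and the image at $\ell$ is a quotient of $\Z_\ell^\times$. This image has order at most $2$ for $\ell\in\cT\cup\{3\}$, and at most $8$ for $\ell=2$. Let $\ell$ be any other prime. Unless $v_\ell(j)\ge0$ and $e_\ell=4$, inertia at $\ell$ has projective image of odd order modulo each $p\in\cT$, so it is trivial in $\overline G$. If $e_\ell=4$, a generator lies in $C_{ns}(p)$ and has projective order $2$, so it acts as translation by $(p+1)/2$. The resulting element of $\overline G$ does not depend on $\ell$.

It follows that $|\overline G^{\mathrm{ab}}|\le2^{t+5}$, and so $|\overline G|\le32\cdot4^t/R_2$. Every orbit in $(\Z/4\Z)^{\cT}$ therefore has density at most $32/R_2\le\frac12$. We again take the preimages of the orbits.
\end{proof}

\section{Bounds for non-integral $j$-invariants}\label{sec:nonint}

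We keep $N=\prod_{p\in\cC}p$. By Proposition \ref{prop:known}(3), no prime of $\Sigma$ divides $N$. For $v\in\Sigma$, let $\mu_v\in\PP(E[N])$ be the image of the $N$-th roots of unity under the uniformisation of Section \ref{sec:neron}. Put $w=\sum_{v\in\Sigma}w_v$. We show that the subgroups $\mu_v$, counted with the weights $w_v$, are equidistributed among the Galois orbits.

\begin{proposition}\label{prop:equi}
Suppose that $N>1$. For every Galois-stable subset $O\subseteq\PP(E[N])$ we have
\[
\sum_{v\in\Sigma,\ \mu_v\in O}w_v=\delta(O)\,w+O(\log N).
\]
\end{proposition}

\begin{proof}
It suffices to prove the upper bound, since it can be applied to the complement of $O$. Let $\delta=\delta(O)$ and $J=N^2\prod_{p\mid N}(1-p^{-2})\asymp N^2$. Let $O^*$ be the set of generators of the subgroups in $O$, so that $|O^*|=\delta J$. Using the Weil pairing, define
\[
f(T)=\sum_{c\in O^*}\langle c,T\rangle,\qquad \Phi_v=\sum_{T\in E[N]\setminus\{0\}}f(T)\lambda_v(T).
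\]
The function $f$ takes integer values and is Galois-invariant, so $\sum_v\Phi_v=0$. We have $|f|\le f(0)=\delta J$ and $\sum_Tf(T)=0$. For every character $\xi$ of $E[N]$, the sum $\sum_Tf(T)\xi(T)$ is $0$ or $N^2$. For $\xi(T)=\mathbf e(ka_v(T))$, it is $N^2$ exactly when $\mu_v\in O$ and $\gcd(k,N)=1$.

By \eqref{eq:good}, we have $\sum_{v\notin\Sigma}\Phi_v\ge-\delta J\log N$. If $\ell\in\Sigma$, only the first term of \eqref{eq:tate} is non-zero on $E[N]\setminus\{0\}$, and \eqref{eq:B2} gives
\begin{equation}\label{eq:Phi}
\Phi_\ell=\frac{Jw_\ell}{12}\left(\mathbf 1_O(\mu_\ell)-\delta\right).
\end{equation}

At infinity we use a smoothing argument in the style of Elkies (see \cite[Chapter VI, \S5]{lang}). View $\lambda_\infty$ as a function on $\C/(\Z\tau+\Z)$. It has mean $0$, and its Laplacian is $2\pi/y$ minus $2\pi$ times the Dirac mass at $0$. So its Fourier coefficients are non-negative, and the coefficient of $\mathbf e(k\Im z/y)$ is $w_\infty/(4\pi^2k^2)$.

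Let $\kappa$ be the uniform probability measure on the circle $|z|=r$, where $r=1/(3N)$, and put $\lambda^*=\lambda_\infty*\kappa*\kappa$. This function is continuous and has non-negative Fourier coefficients, so its Fourier series converges absolutely. The non-zero points of $E[N]$ are at distance more than $2r$ from the lattice. The mean value property and \eqref{eq:tate} then give
\[
\lambda^*(T)=\lambda_\infty(T)+\frac{\pi r^2}{y}\quad(T\in E[N]\setminus\{0\}),\qquad
\lambda^*(0)=\frac{w_\infty}{12}+\log N+O(1).
\]
The convolution multiplies the coefficient of $\mathbf e(k\Im z/y)$ by $1-O(\min\{1,k^2/(Ny)^2\})$. Keeping only these terms of the Fourier series, we get
\[
\sum_{T\in E[N]}f(T)\lambda^*(T)\ge\frac{Jw_\infty}{12}\mathbf 1_O(\mu_\infty)-O(N).
\]
Therefore $\Phi_\infty\ge\frac{Jw_\infty}{12}(\mathbf 1_O(\mu_\infty)-\delta)-O(J\log N)$. We conclude by adding the contributions of all places and dividing by $J/12$.
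\end{proof}

\begin{corollary}\label{cor:nonint}
Suppose that $j\notin\Z$, and let $b$ be as in Theorem \ref{thm:main}. Then $R_d\,\Lambda\log\Lambda\ll b$ for $d=2,3$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:known}(3), every prime $\ell\in\Sigma$ satisfies
\begin{equation}\label{eq:wl}
w_\ell\ge\tfrac12\Lambda\log\Lambda .
\end{equation}
There is at least one such prime, and $w-w_\infty\le b$. So we may assume that $R_d\ge64$. Since $R_d\le3^\omega$, we may also assume that $\Lambda$ is large.

Take the partition of Lemma \ref{lemma:orbits}. Proposition \ref{prop:equi}, applied to the part containing $\mu_\infty$, gives $w_\infty\le\frac23w+O(\log\Lambda)$. Hence $w\ll b$.

Next choose a part $O$ with $\delta(O)\le32/R_d$ which does not contain $\mu_\infty$. We have $\delta(O)\ge4^{-\omega}\ge\Lambda^{-1/2}$, so by \eqref{eq:wl} the main term in Proposition \ref{prop:equi} exceeds the error term. Thus $O$ contains $\mu_\ell$ for some prime $\ell\in\Sigma$, and
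\[
\tfrac12\Lambda\log\Lambda\le w_\ell\le\frac{32w}{R_d}+O(\log\Lambda).\qedhere
\]
\end{proof}

\section{Bounds for integral $j$-invariants}\label{sec:int}

\begin{proposition}\label{prop:baker}
If $j\in\Z$ and $p\in\cC$, then $h\ll p^9$.
\end{proposition}

\begin{proof}
We have $h=2\pi y+O(1)$, so we may assume that $y\ge c_0p$ for a large absolute constant $c_0$.

\smallskip\noindent\textbf{1.} \emph{Cyclotomic units.}
Let $\zeta=\mathbf e(1/p)$ and $F=\Q(\zeta+\zeta^{-1})$. Let $\mathcal G=\F_p^\times/\{\pm1\}=\Gal(F/\Q)$, of order $n=(p-1)/2$. For $\mathbf z\in\R^{\mathcal G}$ and a character $\chi$ of $\mathcal G$, write $\widehat{\mathbf z}(\chi)=\sum_t\chi(t)z_t$. Put
\[
\xi_t=|1-\zeta^t|^2,\qquad \mathbf l=(\log\xi_t)_{t\in\mathcal G}.
\]
Then $\widehat{\mathbf l}(1)=\log p$, and $|\widehat{\mathbf l}(\chi)|=\sqrt p\,|L(1,\chi)|$ for $\chi\ne1$. The classical bounds for $L(1,\chi)$ give $1\ll|\widehat{\mathbf l}(\chi)|\ll p$ for all $\chi$. In particular, the $\xi_t$ are multiplicatively independent. Let $D$ be twice the class number of $F$, so that $\log D\ll p\log p$. By \cite[Theorem 8.2]{washington}, the $D$-th power of any $p$-unit of $F$ lies in the group generated by the $\xi_t$.

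\smallskip\noindent\textbf{2.} \emph{Modular units.}
For $T\in E[p]\setminus\{0\}$, let $g(T)$ be the value at $\tau$ of the $12p$-th power of the Siegel function attached to $T$. The map $T\mapsto g(T)$ is Galois-equivariant, we have $\log|g(T)|=-12p\lambda_\infty(T)$, and $g(T)$ is a $p$-unit because $j\in\Z$ (see \cite[Chapter 2]{kl}).

Identify $E[p]$ with $\F_{p^2}$ in such a way that $C_{ns}(p)$ acts by multiplication, and let $\mathrm N$ be the norm to $\F_p$. Then $\mathrm N(\sigma T)=\pm\det\rho_{E,p}(\sigma)\,\mathrm N(T)$. So the numbers
\[
U_t=\prod_{\mathrm N(T)=\pm t}g(T)\qquad(t\in\mathcal G)
\]
are $p$-units of $F$, and $s\in\mathcal G$ sends $U_t$ to $U_{st}$. Put $\mathbf x=(\log|U_t|)_t$. By step 1 we have $\mathbf x=A\mathbf l$, where $(A\mathbf z)_t=\sum_s\alpha_sz_{st}$ for some $\alpha_s\in D^{-1}\Z$. The operator $A$ is diagonal in the basis of characters, with eigenvalues $\widehat{\mathbf x}(\chi)/\widehat{\mathbf l}(\chi)$.

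On the other hand, \eqref{eq:tate} gives, in each coordinate,
\begin{equation}\label{eq:system}
A\mathbf l=\mathbf x=-\pi y\,\boldsymbol\beta+\Theta\mathbf l+O(p^2e^{-2\pi y/p}),\qquad
\beta_t=12p\sum_{\mathrm N(T)=\pm t}B_2(a_\infty(T)).
\end{equation}
Here $\beta_t\in p^{-1}\Z$ and $\beta_t\ll p^2$. The term $\Theta\mathbf l$ comes from the points with $a_\infty(T)=0$. The matrix $\Theta$ has entries in $\{0,12p\}$, with at most two non-zero entries in each row and column, so its operator norm is at most $24p$.

\smallskip\noindent\textbf{3.} \emph{Solving for $\mathbf l$.}
Let $\chi\ne1$. We have $\sum_{T\ne0}\chi(\mathrm NT)\mathbf e(ka_\infty(T))=\overline\chi(k)^2\mathfrak g$, where $\mathfrak g$ is a Gauss sum over $\F_{p^2}$ of absolute value $p$. By \eqref{eq:B2},
\[
|\widehat{\boldsymbol\beta}(\chi)|=\frac{12p^2}{\pi^2}\left|L(2,\overline\chi^2)\right|\gg p^2 .
\]
Hence, if $c_0$ is large, the eigenvalues of $A$ on the hyperplane $V_0=\{\sum_tz_t=0\}$ have absolute value at least $24p+1$. All the eigenvalues of $A$ are $O(p^3y)$, and therefore so are the $\alpha_s$.

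Let $\Pi$ be the orthogonal projection onto $V_0$. The operator $A'=(A-\Pi\Theta)|_{V_0}$ is invertible, and its inverse has norm at most $1$. Write $\mathbf l=\Pi\mathbf l+n^{-1}(\log p)\mathbf 1$ and apply $A'^{-1}\Pi$ to \eqref{eq:system}. We obtain
\begin{equation}\label{eq:plane}
\mathbf l=\pi y\,\mathbf u+(\log p)\,\mathbf v+O(p^3e^{-2\pi y/p}),
\end{equation}
where $\mathbf u=-A'^{-1}\Pi\boldsymbol\beta$ and $\mathbf v=n^{-1}(\mathbf 1+A'^{-1}\Pi\Theta\mathbf 1)$. These vectors are rational. By Cramer's rule, their coordinates have logarithmic height $\ll n\log(Dpy)\ll p^2\log y$.

\smallskip\noindent\textbf{4.} \emph{A linear form in three logarithms.}
Choose a non-zero vector $(b_1,b_2,b_3)\in\Z^3$ orthogonal to $(u_1,u_2,u_3)$ and $(v_1,v_2,v_3)$, such that $B=\max\{3,|b_1|,|b_2|,|b_3|\}$ satisfies $\log B\ll p^2\log y$. The number $\Omega=\sum_{i=1}^3b_i\log\xi_i$ is non-zero, and by \eqref{eq:plane}
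\[
\log|\Omega|\le-2\pi y/p+O(p^2\log y).
\]
For three logarithms of numbers in a field of degree $n$, the theorem of Baker and W\"ustholz \cite{bw} gives
\[
\log|\Omega|\ge-c\,n^5\log(6n)\,\log B\,\prod_{i=1}^3\max\left\{\operatorname{h}(\xi_i),\frac{|\log\xi_i|}{n},\frac1n\right\},
\]
with $c$ absolute. The product is $O(1)$. Hence $y\ll p^8\log p\log y$, and so $y\ll p^9$.
\end{proof}

\begin{corollary}\label{cor:omega}
If $j\in\Z$, then $\omega\ll1$.
\end{corollary}

\begin{proof}
Let $k=|\cC|\ge\omega-11$. If $k>0$, let $p=\min\cC$. Propositions \ref{prop:known}(4) and \ref{prop:baker} give $p^k\le\Lambda\ll2^kp^9$. Thus $(p/2)^{k-9}\ll1$, and $p>37$.
\end{proof}

\section{Heegner divisors and lower bounds for the height}\label{sec:heegner}

In this section we assume that $\Lambda>1$. Let $H=\prod_{p\mid\Lambda}C_{ns}^+(p^{n_p})\subseteq\GL_2(\Z/\Lambda\Z)$. Let $Y$ be the smooth affine curve over $\Z[1/\Lambda]$ which classifies pairs $(A,\phi)$, where $A$ is an elliptic curve and $\phi:A[\Lambda]\to(\Z/\Lambda\Z)^2$ is an isomorphism. Its degree over the $j$-line is $d_Y=\frac12|\GL_2(\Z/\Lambda\Z)|$. The curve $E$ gives a point $P\in Y(\overline\Q)$ whose image in $H\backslash Y$ is rational. For $z=(A,\phi)\in Y(\C)$, let $y_z=y_A$ be the imaginary part of the corresponding point of the standard fundamental domain.

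\subsection{An inequality for CM divisors}

We call a divisor $Z=\sum_za_z[z]$ on $Y_{\overline\Q}$ \emph{admissible} if it is effective, supported on CM points, and stable under both $H$ and $\Gal(\overline\Q/\Q)$.

Let $\ell\nmid6\Lambda$ be a prime with $v_\ell(j)\ge0$, and let $\widetilde P=(\widetilde E,\phi)\in Y(\overline\F_\ell)$ be the reduction of $P$. If $W$ is the ring of Witt vectors of $\overline\F_\ell$, the completed local ring of $Y_W$ at $\widetilde P$ is of the form $W[[T]]$. We define
\[
i_\ell(Z)=\sum_{z\text{ reducing to }\widetilde P}a_z\,v_\ell\big(T(P)-T(z)\big)\ge0,
\]
and
\[
i(Z)=\sum_\ell i_\ell(Z)\log\ell,\qquad \wt(Z)=\frac1{d_Y}\sum_za_z(h+y_z).
\]
The space $\Pic(Y_\Q)\otimes\R$ is finite-dimensional by the Mordell--Weil theorem.

\begin{proposition}\label{prop:product}
Let $Z_1,Z_2,\dots$ be admissible divisors and let $c_1,c_2,\dots$ be positive real numbers. If $\sum_rc_rZ_r$ converges to $0$ in $\Pic(Y_\Q)\otimes\R$, then
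\[
\sum_rc_r\,i(Z_r)\ll\sum_rc_r\wt(Z_r).
\]
\end{proposition}

\begin{proof}
\textbf{1.} \emph{Reduction to one function.}
Finitely many of the classes of the $Z_r$ span all of them. So a long partial sum can be turned into an exact relation by a small change in these finitely many coefficients. Rational relations are dense among the real ones, so we can take the new coefficients to be rational and in $(c_r/2,2c_r)$. It is therefore enough to prove that $i(Z)\ll\wt(Z)$ when $Z$ is admissible and $Z=\operatorname{div}f$ with $f\in\mathcal O(Y_\Q)$.

We may replace $Z$ by a multiple. Taking the product of the translates of $f$ under $H$, we may assume that $f$ is $H$-invariant. Then $f(P)$ is rational, and it is non-zero because $E$ has no CM. Let $\mathbf j$ be the coordinate on the $j$-line. After raising $f$ to the power $d_Y$ and rescaling, its norm to $\Q(\mathbf j)$ is $\prod_z(\mathbf j-\mathbf j(z))^{a_z}$. This polynomial is monic, and it has integer coefficients because singular moduli are algebraic integers. Put $k=\deg Z/d_Y$.

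\smallskip\noindent\textbf{2.} \emph{Finite places.}
Let $v$ be either the valuation $-\deg$ of $\Q(\mathbf j)$ or the Gauss valuation at a prime $\ell$. We claim that $H$ acts transitively on the extensions of $v$ to $\Q(Y)$. In the first case, the Tate curve shows that they are indexed by the vectors of order $\Lambda$ in $(\Z/\Lambda\Z)^2$ up to sign, on which $H$ is transitive. In the second case write $\Lambda=\ell^n\Lambda'$ with $\ell\nmid\Lambda'$. The extensions correspond to the irreducible components of the fibre at $\ell$ of the Katz--Mazur model. These are indexed by a point of $\PP^1(\Z/\ell^n\Z)$ and a prime of $\Q(\zeta_{\Lambda'})$ above $\ell$ \cite[Theorem 13.7.6]{km}. The factor of $H$ at $\ell$ is transitive on the first set, and the other factors are transitive on the second through the determinant. This proves the claim.

Since $f$ is $H$-invariant, all extensions of $v$ take the same value on $f$, which can be read from the norm. It is $-k$ in the first case and $0$ in the second. So the characteristic polynomial $X^{d_Y}+\sum_ms_mX^{d_Y-m}$ of $f$ has $s_m\in\Z[\mathbf j]$ and $\deg s_m\le mk$. This gives $v_\ell(f(P))\ge k\min\{0,v_\ell(j)\}$ for every prime $\ell$. Moreover, $f$ is regular on $Y$ and vanishes on no component of any fibre. By Weierstrass preparation, $v_\ell(f(P))=i_\ell(Z)$ whenever the latter is defined. Summing over $\ell$, we get
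\begin{equation}\label{eq:finite}
i(Z)\le\log|f(P)|+kh .
\end{equation}

\smallskip\noindent\textbf{3.} \emph{The infinite place.}
Let $\|\Delta\|=|\Delta(z)|(\Im z)^6$ be the Petersson norm of the discriminant form, and put $u=\log|f|+k\log\|\Delta\|$. The group $H$ permutes the components of $Y(\C)$ transitively. Let $Y^0$ be the one containing $P$. It is the quotient of the upper half-plane by $\Gamma(\Lambda)$, and has area $V=\pi d_Y/(3\varphi(\Lambda))$. The mean $\overline u$ of $u$ on $Y^0$ equals its mean on $Y(\C)$. This is the mean on the $j$-line of
\[
\frac1{d_Y}\sum_za_z\log\big(|\mathbf j-\mathbf j(z)|\cdot\|\Delta\|\big),
\]
so $\overline u\le O(d_Y^{-1}\sum_za_zy_z)$.

Let $K_t$ be the heat kernel of $Y^0$, and let $g=\int_0^\infty(K_t-V^{-1})\,dt$ be the Green function. By step 2 we have $u=6k\log y_z+O(1)$ near the cusps, so $u$ is square-integrable. The function $u-\overline u+2\pi\sum_{z\in Y^0}a_zg(\cdot,z)$ is harmonic, square-integrable and of mean $0$. Hence it vanishes.

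We have $K_t\ge0$. We also have $K_1(z,z)\ll y_z$, by comparison with the heat kernel for $\SL_2(\Z)$. Selberg's spectral gap $3/16$ \cite{selberg} therefore gives $|K_t(P,z)-V^{-1}|\ll e^{-3t/16}\sqrt{y\,y_z}$ for $t\ge1$. Splitting the integral at a large multiple of $\log(Vy\,y_z)$, we find
\[
g(P,z)\ge-O\big(V^{-1}\log(Vy\,y_z)\big).
\]
Since $\log V\ll h$ and $y\ll h$, it follows that $u(P)\le O(\wt(Z))$. Finally, $-\log\|\Delta\|(P)\le O(h)$, so $\log|f(P)|\le O(\wt(Z))$. Together with \eqref{eq:finite}, this proves the proposition.
\end{proof}

\subsection{Relations with positive coefficients}

Let $(L,Q)$ be an even lattice of signature $(n,2)$, with $n\ge1$. On the associated Shimura variety, of sufficiently deep level, there are special divisors $Z(m,\mu)$ for $m>0$ and $\mu\in L^\vee/L$. On the symmetric domain, $Z(m,\mu)$ is the sum of the divisors $x^\perp$ over the $x\in\mu+L$ with $Q(x)=m$. Let $Z(0,0)$ be the inverse of the tautological bundle, and put $Z(0,\mu)=0$ for $\mu\ne0$. We use Borcherds' modularity theorem \cite{borcherds}, in the form of \cite[Theorem B]{hmp}.

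\begin{theorem}[Borcherds]
For every linear form $\alpha$ on the Picard group, the series $F_\mu(z)=\sum_{m\ge0}\alpha(Z(m,\mu))\mathbf e(mz)$ are the components of a holomorphic modular form of weight $1+\frac n2$ for the Weil representation of $L$.
\end{theorem}

In particular, $F_0(-1/z)=z^{1+n/2}\,\mathbf e(\frac{2-n}8)\,|L^\vee/L|^{-1/2}\sum_\mu F_\mu(z)$. At $z=it$ the two roots of unity multiply to $\mathbf e(\frac{2+n}8)\mathbf e(\frac{2-n}8)=-1$. So for every $t>0$,
\begin{equation}\label{eq:relation}
F_0(i/t)+\frac{t^{1+n/2}}{|L^\vee/L|^{1/2}}\sum_\mu F_\mu(it)=0 .
\end{equation}
Every special divisor occurs in \eqref{eq:relation} with a positive coefficient.

We apply this with $Q=\det$, to lattices of matrices of trace $0$ (where $n=1$) and to lattices in $M_2(\Q)$ (where $n=2$). In the first case, a component of the complex Shimura variety is a modular curve $Y'$ covering a component of $Y(\C)$. In the second case it is a product of two such curves, and we restrict to $Y'\times\{\mathrm{point}\}$. The tautological bundle is torsion on $Y'$, because $\Delta$ does not vanish. The pullback $\Pic(Y_\Q)\otimes\Q\to\Pic(Y')\otimes\Q$ is injective, as one sees by descending to a number field and taking norms. So whenever the divisors in \eqref{eq:relation} come from $Y_\Q$, the relation holds in $\Pic(Y_\Q)\otimes\R$, without constant terms.

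Let $\Lambda=\Lambda_1\Lambda_2$ with $\gcd(\Lambda_1,\Lambda_2)=1$. Let $M=M(\Lambda_1,\Lambda_2)\subseteq M_2(\Z/\Lambda\Z)$ be the submodule which is $\cR$ at the primes dividing $\Lambda_1$ and $\cW$ at the primes dividing $\Lambda_2$. There are $2^\omega$ such modules, and $M^\perp=M(\Lambda_2,\Lambda_1)$. Each of them is stable under conjugation by $H$, and they are permuted by left and right multiplication by $H$. For $m\ge1$ define the admissible divisor
\[
Z_M(m)=\sum_{(A,\phi)}\#\{x\in\End(A):\operatorname{tr}x=0,\ \deg x=m,\ \phi x\phi^{-1}\in M\}\cdot[(A,\phi)].
\]

\begin{theorem}\label{thm:heegner}
Let $M=M(\Lambda_1,\Lambda_2)$ and $I=\Lambda_1^2\Lambda_2$. For $1\le t\le\Lambda^2$ we have
\[
\sum_{m\le t}i(Z_M(m))\ll6^\omega h\left(1+\frac{t^{3/2}}{I}\right).
\]
\end{theorem}

\begin{proof}
Let $L$ be the lattice of integral matrices of trace $0$ that reduce into $M$. It has index $I$ among all integral matrices of trace $0$, so $|L^\vee/L|=2I^2$. The lattice $2\Lambda L^\vee$ consists of the matrices of trace $0$ in $\Z+2M_2(\Z)$ that reduce into $M^\perp$. Let $Z^*(m)\le Z_{M^\perp}(m)$ be the admissible divisor defined by the extra condition $x\in\Z+2\End(A)$. Then \eqref{eq:relation} reads
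\begin{equation}\label{eq:rel32}
\sum_{m\ge1}e^{-2\pi m/t}Z_M(m)+\frac{t^{3/2}}{\sqrt2\,I}\sum_{m\ge1}e^{-\pi tm/(2\Lambda^2)}Z^*(m)=0 .
\end{equation}

We estimate the weights. Fix $A$ and a non-zero $x\in\End(A)$ of trace $0$, and let $d$ be the largest divisor of $\Lambda$ that divides $x$. We claim that the proportion of level structures $\phi$ with $\phi x\phi^{-1}\in M$ is at most $4^\omega d^2/I$. Indeed, consider a matrix of trace $0$ modulo $p^r$ which is non-zero modulo $p$. Its centraliser has order at most $p^{2r}$, so it has at least $p^{2r}/2$ conjugates. They all have the same determinant, so at most $2$ of them lie in $\cR$, and at most $p^{r-1}(p+1)\le2p^r$ lie in $\cW$. The claim follows by applying this to $x/d$ modulo $\Lambda/d$.

The pairs $(A,\pm x)$ with $\deg x=m$ correspond to the reduced positive definite forms $(a_1,2a_2,a_3)$ with $a_1a_3-a_2^2=m$, and $y_A=\sqrt m/a_1$. If $m\le X$, then $a_1\ll\sqrt X$ and there are $O(X)$ forms for each $a_1$. So the sum of $h+y_A$ over the pairs with $\deg x\le X$ is $\ll X^{3/2}(h+\log(2+X))$. Since $\log\Lambda\ll h$, for $0<s\le\Lambda^2$ we get
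\[
\sum_{m\ge1}e^{-m/s}\wt(Z_M(m))\ll\frac{4^\omega h}{I}\sum_{d\mid\Lambda}d^2\left(\frac s{d^2}\right)^{3/2}\le\frac{6^\omega h\,s^{3/2}}I .
\]
The same holds for $M^\perp$, with $\Lambda^3/I$ in place of $I$. So the two terms of \eqref{eq:rel32} have weights $\ll6^\omega h\,t^{3/2}/I$ and $\ll6^\omega h$. We conclude by Proposition \ref{prop:product}.
\end{proof}

\subsection{Frobenius and inertia}

\begin{lemma}\label{lemma:local}
Let $\ell\nmid6\Lambda$ be a prime with $v_\ell(j)\ge0$. Then
\[
i_\ell(Z_M(m))\ge\tfrac16\,\#\{x\in\End(\widetilde E):\operatorname{tr}x=0,\ \deg x=m,\ \phi x\phi^{-1}\in M\}.
\]
\end{lemma}

\begin{proof}
By Deuring's lifting theorem, each such $x$ lifts to a triple $(A,\phi,x)$ in characteristic $0$, which is counted by $Z_M(m)$. All conjugates of this triple over $W[1/\ell]$ reduce to $(\widetilde E,\phi,x)$. As $(\widetilde E,\phi)$ has no automorphisms, different $x$ give disjoint orbits. The contribution of one orbit to $i_\ell$ is $v_\ell(g(T(P)))$, for a non-constant monic $g\in W[T]$ whose roots have positive valuation. This contribution is positive. It is at least $1/6$ because $P$ is defined over an extension of $W[1/\ell]$ of degree $e_\ell\le6$.
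\end{proof}

Suppose that $\gamma\in\End(\widetilde E)$ acts on the $\Lambda$-torsion through an element of $H$. This element lies in one of the modules $M$. If $\overline\gamma$ is the dual of $\gamma$, then $x=\gamma-\overline\gamma$ and all its multiples have trace $0$ and lie in the same $M$. We apply this first to inertia and then to Frobenius.

Let $N_E$ be the product of the primes that divide $6\Lambda$ or are of bad reduction for $E$.

\begin{proposition}\label{prop:conductor}
We have $\log N_E\ll12^\omega h\Lambda^{-1/3}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:known}(3), the primes with $v_\ell(j)<0$ contribute at most $h/\Lambda$. By Proposition \ref{prop:known}(4), we have $\log6\Lambda\ll\Lambda^{2/3}\ll2^\omega h\Lambda^{-1/3}$. At each remaining bad prime $\ell$, inertia acts through an automorphism $\gamma$ of $\widetilde E$ of order $3$, $4$ or $6$, and $x=\gamma-\overline\gamma$ has degree $3$ or $4$. Put $t=\Lambda^{2/3}$. Then $x$ has $\gg\Lambda^{1/3}$ non-zero multiples of degree at most $t$. Since $I\ge\Lambda$ for every $M$, the result follows from Lemma \ref{lemma:local} and Theorem \ref{thm:heegner}, summed over the $2^\omega$ modules.
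\end{proof}

For $\ell\nmid N_E$, let $a_\ell$ be the trace of Frobenius, and let $\Lambda_2(\ell)$ be the product of the $p^{n_p}$ over the $p\mid\Lambda$ with $\chi_p(\ell)=-1$. Since the elements of $\cW$ have trace $0$,
\begin{equation}\label{eq:trace}
\Lambda_2(\ell)\mid a_\ell .
\end{equation}

\begin{proposition}\label{prop:frob}
Let $1\le B\le\Lambda$ and $1\le X\le\Lambda^2/4$, and put $I=\Lambda^2/B$. Then
\[
\sum_{\substack{\ell\le X,\ \ell\nmid N_E\\ \Lambda_2(\ell)\le B}}\log\ell\ll12^\omega h\left(\frac{X^{3/2}}I+\frac{X^{1/2}}{I^{1/3}}\right).
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be the Frobenius endomorphism at a prime $\ell$ in the sum. Then $x=\gamma-\overline\gamma$ has degree $4\ell-a_\ell^2\in[1,4X]$. It lies in the module $M(\Lambda_1,\Lambda_2)$ with $\Lambda_2=\Lambda_2(\ell)$, for which $\Lambda_1^2\Lambda_2\ge I$. Put $t=\max\{4X,I^{2/3}\}$, so that $x$ has $\gg\sqrt{t/X}$ non-zero multiples of degree at most $t$. By Lemma \ref{lemma:local} and Theorem \ref{thm:heegner}, the sum multiplied by $\sqrt{t/X}$ is $\ll12^\omega h\,t^{3/2}/I$.
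\end{proof}

For the primes where the order of inertia is divisible by $3$, signature $(2,2)$ gives a better bound than Proposition \ref{prop:conductor}.

\begin{proposition}\label{prop:three}
The sum of $\log\ell$ over the primes $\ell\nmid6\Lambda$ with $v_\ell(j)\ge0$ and $3\mid e_\ell$ is $\ll4^\omega h/\Lambda$.
\end{proposition}

\begin{proof}
We may assume that there is such a prime. Then each $C_{ns}(p^{n_p})$ with $p\mid\Lambda$ contains an element of trace $-1$ and determinant $1$. So $-3/\nu$ is a square modulo $p^{n_p}>37$, which forces $p$ to be inert in $\mathcal O=\Z[\zeta_3]$. Let $E_0/\Q$ be the curve $y^2=x^3+1$. Choose a level structure $\phi_0$ which identifies $\mathcal O/\Lambda\mathcal O$ with $M(\Lambda,1)$. Then Galois acts on $E_0[\Lambda]$ through $H$, and so the divisor
\[
Z'(m)=\sum_M\sum_{(A,\phi)}\#\{x\in\operatorname{Hom}(E_0,A):\deg x=m,\ \phi x\phi_0^{-1}\in M\}\cdot[(A,\phi)]
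\]
is admissible.

Let $L_M\subseteq M_2(\Z)$ be the preimage of $M$. Then $L_M^\vee=\Lambda^{-1}L_{M^\perp}$ and $|L_M^\vee/L_M|=\Lambda^4$. Take $t=\Lambda$ in \eqref{eq:relation}, fix the second coordinate at a point above $(E_0,\phi_0)$, and sum over $M$. This gives
\[
\sum_{m\ge1}e^{-2\pi m/\Lambda}Z'(m)=0 .
\]

Let $x:E_0\to A$ be an isogeny and $d$ the largest divisor of $\Lambda$ dividing it. For $\phi x\phi_0^{-1}$ to lie in $M$, the map $x/d$ must be invertible modulo $\Lambda/d$. In that case, the proportion of such $\phi$ is at most $2^\omega d^2/\Lambda^2$. There are $O(X^2)$ pairs $(A,x)$ with $\deg x\le X$. They form a Galois-stable set, and $\Fheight(A)\le\Fheight(E_0)+\frac12\log X$, so the mean of $y_A$ over them is $\ll\log2X$. Therefore
\[
\sum_{m\ge1}e^{-2\pi m/\Lambda}\wt(Z'(m))\ll\frac{4^\omega h}{\Lambda^2}\sum_{d\mid\Lambda}d^2\left(\frac\Lambda{d^2}\right)^2\ll4^\omega h,
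\]
and Proposition \ref{prop:product} gives $\sum_{m\le\Lambda}i(Z'(m))\ll4^\omega h$.

Now let $\ell$ be a prime as in the statement. Inertia gives an automorphism of $\widetilde E$ of order $3$, whose matrix lies in $M(\Lambda,1)$. Lifting it, we obtain a point $z=(E_0,\phi_1)$ which reduces to $\widetilde P$ and satisfies $\phi_1\mathcal O\phi_1^{-1}=M(\Lambda,1)$. Then $\phi_1\phi_0^{-1}\in H$, so $\phi_1\mathcal O\phi_0^{-1}$ is one of the modules $M$. Hence $z$ has multiplicity $\gg\Lambda$ in $\sum_{m\le\Lambda}Z'(m)$. Since $z$ is defined over $W$, we have $v_\ell(T(P)-T(z))\ge\frac16$, and the result follows.
\end{proof}

\section{Bound on the adelic index}\label{sec:final}

\subsection{Unconditional bounds}

\begin{proposition}\label{prop:noncube}
Let $k\ge1$. If $j$ is not a cube in $\Q$ and $\omega\le k$, then $\Lambda^{1+\delta_k}\ll_kh$, where $\delta_k=\frac16\cdot4^{-2^k}$.
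\end{proposition}

\begin{proof}
In this proof, constants may depend on $k$. We may assume that $\Lambda$ is large and that $h\le\Lambda^{17/16}$.

For $u=\frac12\cdot4^{-i}$ with $1\le i\le2^k$, the intervals $(\Lambda^{1/2-4u},\Lambda^{1/2-u}]$ are disjoint and do not contain $1$. There are at most $2^k$ divisors $\Lambda_2$ of $\Lambda$ which are prime to $\Lambda/\Lambda_2$, and one of them is $1$. So we can fix such a $u$ for which the interval contains none of them. Put
\[
X=\tfrac14\Lambda^{1-2u}\ge\tfrac14\Lambda^{3/4},\qquad B=\Lambda^{1/2-4u}.
\]

Let $\Delta_E$ be the minimal discriminant of $E$. It is not a cube, because $j\Delta_E$ is a non-zero cube. Let $\eta$ be a cubic character of $\Q(\sqrt{-3})$ attached to the extension generated by $\Delta_E^{1/3}$. If $\eta$ ramifies above a prime $\ell\ge5$, then $v_\ell(j)<0$ or $3\mid e_\ell$. The exponents in the conductor of $\eta$ are bounded. By Propositions \ref{prop:known}(3) and \ref{prop:three}, the norm $Q$ of this conductor satisfies
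\[
\log2Q\ll h/\Lambda+\log\Lambda\ll\Lambda^{1/16}=o(X^{1/8}).
\]
Proposition \ref{prop:conductor} gives $\log N_E\ll\Lambda^{35/48}=o(X)$. By Theorem \ref{thm:qrh} and \eqref{eq:primes}, we have $\sum\log\ell\gg X$, where the sum runs over the primes $\ell\le X$ with $\ell\nmid N_E$ whose Frobenius has order $3$ in $\Q(\sqrt{-3},\Delta_E^{1/3})$.

This field is contained in $\Q(E[3])$, and an element of trace $0$ in $\GL_2(\F_3)$ has order dividing $4$. So $a_\ell\ne0$ for these primes. By \eqref{eq:trace} and Hasse's bound, $\Lambda_2(\ell)\le2\sqrt X=\Lambda^{1/2-u}$. The choice of $u$ then gives $\Lambda_2(\ell)\le B$. Proposition \ref{prop:frob}, with $I=\Lambda^{3/2+4u}$, yields
\[
h\gg\min\{IX^{-1/2},\ I^{1/3}X^{1/2}\}\gg\min\{\Lambda^{1+5u},\Lambda^{1+u/3}\}\ge\Lambda^{1+\delta_k}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose first that $j\notin\Z$. If $\Lambda\le\sqrt b$, Proposition \ref{prop:index} gives $\Ind(E)\ll\Lambda^3\le b^{3/2}$. Otherwise, Proposition \ref{prop:index} and Corollary \ref{cor:nonint} give
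\[
\Ind(E)\ll(R_2\Lambda)(R_3\Lambda)\ll\left(\frac b{\log\Lambda}\right)^2\ll\left(\frac b{\log b}\right)^2 .
\]
This proves part 2, and part 1 in this case.

Suppose now that $j\in\Z$. By Corollary \ref{cor:omega}, $\omega$ is at most an absolute constant $k$, so $\Ind(E)\ll\Lambda^2$ by Proposition \ref{prop:index}. Part 1 follows from Proposition \ref{prop:known}(4), and part 3 follows from Proposition \ref{prop:noncube}.
\end{proof}

\subsection{Conditional bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cond}}]
By Proposition \ref{prop:index} we have $\Ind(E)\ll_\eps\Lambda^{2+\eps}$, so it suffices to bound $\Lambda$. We may assume that $\Lambda$ is large in terms of $\eps$ and $\theta$.

\smallskip\noindent\textbf{1.} Put
\[
\kappa=\frac{13-12\theta}{9-6\theta},\qquad X=\Lambda^{10/(9-6\theta)} .
\]
Then $\Lambda^{5/3}\le X\le\Lambda^2/4$, and
\[
X^{1-\theta}=\Lambda^{\kappa-1/3},\qquad \Lambda^2X^{-1/2}=\Lambda^\kappa .
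\]
We claim that $h>\Lambda^{\kappa-\eps}$, which gives the result. Suppose not. Proposition \ref{prop:conductor} then gives $\log N_E\ll_\eps X^{1-\theta}\Lambda^{-\eps/2}$.

The $\chi_p$ generate a group of at most $2^\omega$ characters of order at most $2$, whose conductors divide $4N_E$. Averaging \eqref{eq:primes} over this group, we get
\[
\sum_{\substack{\ell\le X,\ \ell\nmid N_E\\ \Lambda_2(\ell)=1}}\log\ell\gg2^{-\omega}X .
\]
By Proposition \ref{prop:frob} with $B=1$, the same sum is $\ll12^\omega hX^{3/2}\Lambda^{-2}$. Hence $h\gg24^{-\omega}\Lambda^\kappa$, which is a contradiction for large $\Lambda$.

\smallskip\noindent\textbf{2.} We combine Proposition \ref{prop:conductor} with an argument of Serre \cite[\S8]{serre81}. Let $q\ll\log\Lambda$ be the least prime greater than $37$ which is not in $\cC$. Let $K$ be the abelian field cut out by the $\chi_p$, and put $F=K(E[q])$. The field $F$ has degree $n\le2^\omega q^4$ and is unramified outside $qN_E$. Since $S$ surjects onto $\SL_2(\F_q)$, there is an element $\sigma\in\Gal(F/\Q)$ which acts on $K$ as complex conjugation and has non-zero trace on $E[q]$.

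Under GRH, \cite[Th\'eor\`eme 6]{serre81} provides a prime $\ell\nmid qN_E$ whose Frobenius is conjugate to $\sigma$, with $\ell\ll n^2(\log(nqN_E))^2$. Then $a_\ell\ne0$, and $\Lambda_2(\ell)=\Lambda$ because every $\chi_p$ is odd. By \eqref{eq:trace}, Hasse's bound and Proposition \ref{prop:conductor},
\[
\Lambda\le2\sqrt\ell\ll_\eps\Lambda^\eps\log N_E\ll_\eps\Lambda^{2\eps-1/3}h .
\]
Thus $\Lambda^{4/3-2\eps}\ll_\eps h$, which completes the proof.
\end{proof}

\end{document}
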